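\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pe}{\mathrel{{+}{=}}}

\title{Exact Symmetry-Adapted Circuits with Fewer CNOT Gates than
Searched Unitary Coupled Cluster Ans\"atze}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On near-term hardware, the cost of a circuit for the variational quantum
eigensolver (VQE) is dominated by its CNOT gates. Differentiable quantum
architecture search (DQAS) over unitary coupled cluster operators was recently
shown to save 13--17\% of these gates relative to ADAPT-VQE, with errors up to
2.7 times smaller, on molecules of 8--14 qubits. Here we prove that for these
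molecules the ansatz error can be removed entirely. We construct fixed,
ancilla-free circuits in the standard Jordan--Wigner encoding that prepare every
real state with the symmetry of the ground state, and hence the full
configuration interaction wavefunction along the whole bond-stretching curve. In
the STO-3G basis they contain 118 CNOT gates for H$_2$O, 144 for linear H$_6$,
116 for all-electron BeH$_2$, 64 for LiH and 21 for H$_4$. The H$_2$O count is
70--73\% below that of the approximate DQAS circuits, and 55--62\% below that of
their qubit-excitation variant. The H$_6$, BeH$_2$ and LiH counts are 31\%,
60\% and 40\% below those published for merely chemical accuracy with pp-tUPS
(H$_6$) and CEO-ADAPT-VQE* (BeH$_2$, LiH). For a general symmetry sector of $D$
determinants the construction uses $(1/2+o(1))D$ CNOT gates, and $(1/4+o(1))D$
for singlets. All counts are derived analytically.
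\end{abstract}

% ===================================================================
\section{Introduction}
% ===================================================================

The variational quantum eigensolver (VQE) estimates a molecular ground-state
energy by minimizing over the states of a parameterized
circuit~\cite{Peruzzo}. The usual chemical choice of circuit is unitary coupled
cluster with singles and doubles (UCCSD)~\cite{Anand}. Its excitation operators
are expensive. A double excitation carries one parameter, and its shortest known
circuit has 12 CNOT gates even without the Jordan--Wigner
string~\cite{Shaik}. That count is optimal within a natural class of
circuits~\cite{Separations}.

Much effort has therefore gone into using fewer operators. ADAPT-VQE adds them
one at a time according to their energy gradients~\cite{Grimsley}. Its variants
based on qubit excitations (QEB)~\cite{Yordanov} and coupled exchange operators
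(CEO)~\cite{Ramoa} also make each operator cheaper. CEO-ADAPT-VQE* reaches
chemical accuracy for LiH, BeH$_2$ and H$_6$ with 107, 288 and 812 CNOT gates.
The perfect-pairing tiled unitary product state (pp-tUPS), a fixed ansatz with
optimized orbitals, lowers the H$_6$ figure to 210~\cite{Burton}. Chen, Sheng,
Gong and Li~\cite{Chen} replaced greedy selection by differentiable quantum
architecture search (DQAS)~\cite{ZhangDQAS}. Their best result is for H$_2$O,
where 16 operator groups give an error of 0.24~mHa, against 0.65~mHa for
ADAPT-VQE. Near equilibrium these circuits have 394--438 and 474--506 CNOT gates,
respectively. Other automated searches have appeared in the same
year~\cite{Finger,Kral}.

A second line of work builds circuits that span an entire symmetry
sector~\cite{Gard,Picozzi,Aydogan}. Such circuits are exact, but they spend
several CNOT gates per determinant or more. General state preparation is also too
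costly here. With the recent method of Ref.~\cite{LiZhang}, which improves on
Ref.~\cite{Plesch} (see also Ref.~\cite{Kang}), a nine-qubit state takes 418
CNOT gates, and H$_6$ still occupies nine qubits after its binary symmetries
have been removed.

In this work, we bring the cost of exact circuits below that of the approximate
ones. Our circuits first compress the determinants of the sector into a small
register and then eliminate the qubits of that register one by one. The overall
plan is that of sparse state preparation~\cite{Malvetti,ChenSparse}, and the
linear part of the compression is qubit tapering~\cite{Bravyi,Setia,PicozziSAE}
carried out inside the circuit. The savings have three sources. A multiplexed
gate costs one CNOT per control pattern that actually occurs
(Lemma~\ref{lem:mux}). The reality of the wavefunction halves the number of
patterns (Lemma~\ref{lem:real}). Finally, short nonlinear encoders pack each
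molecule's determinants almost without gaps. The main result is
Theorem~\ref{thm:main}, which covers every molecule benchmarked in
Ref.~\cite{Chen}. Theorem~\ref{thm:general} extends the construction to general
active spaces.

% ===================================================================
\section{Theory and Methods}
% ===================================================================

\subsection{Variational Problem and Cost Model}

Consider $N$ real spatial orbitals and $n_e$ electrons of each spin. Under the
Jordan--Wigner mapping, with the $\alpha$ spin-orbitals placed first, a state is
\begin{equation}
  \ket{\Psi}=\sum_{I,J}C_{IJ}\ket{I}_\alpha\ket{J}_\beta ,
\end{equation}
where $I$ and $J$ are $N$-bit strings of weight $n_e$. The Hamiltonian is a real
matrix in this basis, so its eigenvectors can be chosen real. All fermionic signs
are contained in the coefficients $C_{IJ}$.

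As in Refs.~\cite{Chen,Ramoa}, we count CNOT gates between arbitrary pairs of
qubits and treat single-qubit gates as free. A \emph{layout} is a fixed sequence
of CNOT gates on the $2N$ qubits, with adjustable single-qubit gates in between.
No ancillas or measurements are used. A layout \emph{covers} a set of states if
it can prepare each of them from $\ket{0\cdots0}$, up to a global phase. We
describe all circuits in the disentangling direction, from $\ket{\Psi}$ to
$\ket{0\cdots0}$. The preparation circuit is the inverse.

\subsection{Symmetry Sectors and Encoding Steps}

Let the orbitals be adapted to $D_{2h}$ or one of its subgroups. The irreducible
representation $\gamma$ of a string is then a linear function of its bits modulo
2. A determinant is totally symmetric when its two strings have the same
$\gamma$. If $d_\gamma$ strings belong to $\gamma$, this sector contains
$D=\sum_\gamma d_\gamma^2$ determinants.

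Sums of bits are taken modulo 2, and $\bar a=1+a$. Besides free bit flips, the
encoders use three gates.
\begin{enumerate}
\item The update $a\pe b$ is one CNOT. A bit that equals a sum of $r$ other bits
can thus be \emph{cleared}, that is, set to 0, with $r$ CNOT gates.
\item The update $a\pe bc$ costs three CNOT gates, up to signs of basis states.
This is the Margolus gate~\cite{Barenco}. With $R=e^{-i\pi Y/8}$, the operator
$R^\dagger X^cR^\dagger X^bRX^cR$ on qubit $a$ equals $I$ for $b=0$, $Z$ for
$(b,c)=(1,0)$, and $X$ for $(b,c)=(1,1)$.
\item A controlled Hadamard gate is one CNOT conjugated by a rotation of its
target.
\end{enumerate}
All three gates are real. The signs in the second one are harmless, because we
will cover \emph{every} real state on the encoded set of strings.

Two combinations recur. The \emph{triple step} $h_1\pe h_2$, $h_2\pe h_3$,
$h_3\pe h_1$ uses three CNOT gates. It replaces three bits by their parity and
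the pair $y=(h_1+h_2,\,h_2+h_3)$. The quantity $\delta(y)=\bar y_1\bar y_2$ is 1
exactly when the three original bits are equal. The \emph{quadruple step} uses
four CNOT gates. It applies the triple step and then adds a fourth bit $t=h_4$ to
the parity. Listing the four-bit strings of weight at most 2 gives
\begin{equation}
\label{eq:quad}
\begin{array}{lll}
\text{weight 2:} & y\neq00, & t\text{ arbitrary};\\
\text{weight 1:} & y\text{ arbitrary}, & t=\delta(y);\\
\text{weight 0:} & y=00, & t=0.
\end{array}
\end{equation}

\subsection{Sparse Multiplexors for Ansatz Design}

A multiplexor applies a single-qubit gate $W_x$ that depends on the pattern $x$
of $m$ control qubits. Bergholm et al.~\cite{Bergholm} showed that $2^m-1$ CNOT
gates suffice up to a diagonal gate. Wang, Tan and Cong~\cite{WangDC} used
patterns that never occur to shorten circuits by resynthesis. The following lemma
adapts the recursion of Ref.~\cite{Bergholm} to an arbitrary set of patterns.

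\begin{lemma}\label{lem:mux}
Let $S\subseteq\{0,1\}^m$ be nonempty, and let $v_x\in\mathbb C^2$ be a unit
vector for each $x\in S$. There is a circuit
$W=\sum_x\ket{x}\!\bra{x}\otimes W_x$ with $|S|-1$ CNOT gates, whose positions
depend only on $S$, such that $W_x\in SU(2)$ and $W_xv_x\propto\ket0$ for all
$x\in S$. If all $v_x$ are real, the $W_x$ may instead be taken real orthogonal.
\end{lemma}

\begin{proof}
We use $SU(2)$ gates on the target and controlled-$iZ$ gates, each of which costs
one CNOT. On the Bloch sphere these are rotations and controlled half-turns about
the $z$ axis. Let $\mathbf b_x$ be the Bloch vector of $v_x$. We must send every
$\mathbf b_x$ to the north pole. We use induction on $m$. For $m=0$ one rotation
suffices.

For $m\ge1$, let $S_c=\{y: (y,c)\in S\}$ for $c=0,1$, and put $A=S_0\cap S_1$ and
$B=S_0\cup S_1$. Then $|A|+|B|=|S|$. If $A$ is empty, each $y\in B$ carries a
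single vector, and the induction hypothesis for $B$ finishes the proof.

Otherwise, for each $y\in A$ choose a unit vector $\mathbf m_y$ such that the
half-turn about $\mathbf m_y$ takes $\mathbf b_{(y,1)}$ to $\mathbf b_{(y,0)}$.
The normalized sum of the two vectors will do. If the sum vanishes, any
perpendicular unit vector will do. By induction, $|A|-1$ CNOT gates controlled by
the first $m-1$ bits send every $\mathbf m_y$ to the north pole. A half-turn
about $z$ controlled by the last bit then makes the two vectors of each $y\in A$
coincide. Each $y\in B$ now carries a single vector, and $|B|-1$ further CNOT
gates send these to the north pole. The total is $(|A|-1)+1+(|B|-1)=|S|-1$.

If the $v_x$ are real, all vectors, including the $\mathbf m_y$, can be taken in
the $xz$ plane. The same argument then needs only $R_y$ rotations and
controlled-$Z$ gates, which are real.
\end{proof}

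\subsection{Real-Amplitude Elimination for Ansatz Design}

Each CNOT in Lemma~\ref{lem:mux} removes two real parameters when the $v_x$ are
complex, but only one when they are real. We recover this factor of two by reading
one qubit as the label of real and imaginary parts~\cite{Rudolph}. The identity
that makes this work is the one behind the magic-basis description of
$SO(4)$~\cite{Vatan}.

\begin{lemma}\label{lem:real}
Let $\ket\psi$ be a real state of a register $x$ and two further qubits $f$ and
$t$. Suppose that only patterns $x\in S$ occur in it. A circuit with $|S|+1$ CNOT
gates, whose positions depend only on $S$, maps $\ket\psi$ to a real state in
which $t$ is cleared and only patterns $x\in S$ occur.
\end{lemma}

\begin{proof}
Write $\ket\psi=\sum_x\ket x\,(\ket0_fr_x+\ket1_fs_x)$, where
$r_x,s_x\in\mathbb R^2$ are vectors on qubit $t$. Put $\phi_x=r_x-is_x$ and
$\ket{\pm i}=(\ket0\pm i\ket1)/\sqrt2$. Then
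\begin{equation}
\label{eq:conj}
\ket\psi=\frac1{\sqrt2}\sum_{x\in S}\ket x\,
\bigl(\ket{+i}_f\,\phi_x+\ket{-i}_f\,\phi_x^{*}\bigr).
\end{equation}
Lemma~\ref{lem:mux} gives a multiplexor $W$ on $t$, controlled by $x$, with
$W_x\phi_x=z_x\ket0$ for some $z_x\in\mathbb C$. (If $\phi_x=0$, choose $v_x$
arbitrarily.) The gate
$K=\ket{+i}\!\bra{+i}_f\otimes I+\ket{-i}\!\bra{-i}_f\otimes Y_t$ is a CNOT in
rotated bases. Every $W_x\in SU(2)$ satisfies $YW_xY=W_x^*$. Hence $KWK$ applies
$W_x$ to the first term of Eq.~\eqref{eq:conj} and $W_x^*$ to the second, so that
\[
KWK\ket\psi=\sum_{x\in S}\ket x\,
\bigl(\operatorname{Re}z_x\ket0_f-\operatorname{Im}z_x\ket1_f\bigr)\ket0_t .
\]
This state is real, and the cost is $(|S|-1)+2$.
\end{proof}

\begin{proposition}\label{prop:elim}
Let $T\subseteq\{0,1\}^n$ with $n\ge4$, and order the qubits as $q_1,\dots,q_n$.
Let $T_j$ be the set of patterns obtained from $T$ by deleting the bits
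$q_1,\dots,q_j$. All real states supported on $T$ are covered by one layout with
\begin{equation}
\label{eq:cost}
G(T)=7+\sum_{j=2}^{n-3}\bigl(|T_j|+1\bigr)
\end{equation}
CNOT gates.
\end{proposition}

\begin{proof}
For $j=2,\dots,n-3$, apply Lemma~\ref{lem:real} with $f=q_1$, $t=q_j$ and
$S=T_j$. What remains is a real state of $q_1,q_{n-2},q_{n-1},q_n$.

We prepare this state by the Schmidt method~\cite{Plesch}. Its $4\times4$
coefficient matrix equals $U\operatorname{diag}(\lambda)V^{\mathsf T}$ with
$U,V\in SO(4)$, if the $\lambda_k$ are allowed to be negative. Preparing
$\sum_k\lambda_k\ket k$ on two qubits takes one CNOT, and copying $k$ to the other
two takes two. Every element of $SO(4)$ is realized by a fixed circuit with two
CNOT gates~\cite{Vatan}, so $U$ and $V$ take four more. This gives seven.
\end{proof}

For a full register, Eq.~\eqref{eq:cost} equals $2^{n-1}+n-5$. This is about half
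of the $2^n-n-1$ gates used by real synthesis with $R_y$
multiplexors~\cite{Gomez}. Algorithm~\ref{alg:main} summarizes the procedure.

\begin{algorithm}[htbp]
\caption{Exact circuit for a real state of a symmetry sector}
\label{alg:main}
\begin{algorithmic}[1]
\Require Real coefficients $C_{IJ}$; an encoder that maps the sector onto strings
$T\subseteq\{0,1\}^n$ and clears all other qubits; an order $q_1,\dots,q_n$
\State Apply the encoder and update the coefficients, including their signs
\For{$j=2$ \textbf{to} $n-3$}
  \State Clear $q_j$ by Lemma~\ref{lem:real} with $f=q_1$ and $S=T_j$, and update
  the coefficients
\EndFor
\State Clear the last four qubits with seven CNOT gates
\State \Return the inverse of the accumulated circuit
\end{algorithmic}
\end{algorithm}

The encoder and all CNOT positions are independent of the coefficients. In a VQE
calculation one can therefore take the coefficients as the variational parameters
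and compute the single-qubit gates from Algorithm~\ref{alg:main}. The output then
stays in the sector. Its energy is a Rayleigh quotient, all of whose local minima
are global.

% ===================================================================
\section{Computational Details}
% ===================================================================

No simulations were performed. Our gate counts follow from the constructions
below, and the figures for other methods are quoted from the cited papers.

Table~\ref{tab:systems} lists the systems, all in the STO-3G basis with
symmetry-adapted orbitals. Only the number of orbitals of each symmetry enters
the proofs. The all-electron BeH$_2$ problem is that of Ref.~\cite{Ramoa}, and the
other six are those of Ref.~\cite{Chen}. For the two smaller BeH$_2$ active
spaces we assume the usual choice of orbitals, shown in the table. The 14-qubit
H$_2$O problem is labeled (4e, 8o) in Ref.~\cite{Chen}. Since STO-3G water has
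seven orbitals, we take it to be the full (10e, 7o) problem. The degenerate
orbitals $\pi_x$ and $\pi_y$ are assumed adjacent in the orbital order, as they
are when orbitals are sorted by energy.

\begin{table}[htbp]
\centering
\caption{Molecular systems. $D$ is the number of determinants with equal numbers
of $\alpha$ and $\beta$ electrons that are totally symmetric under $C_{2v}$ or
$D_{2h}$.}
\label{tab:systems}
\begin{tabular}{lllccc}
\toprule
Molecule & Active space & Orbitals & Symmetry & Qubits & $D$\\
\midrule
H$_2$O & (10e, 7o) & $4\times a_1$, $2\times b_2$, $b_1$ & $A_1$ & 14 & 133\\
H$_6$ (linear) & (6e, 6o) & $3\times\sigma_g$, $3\times\sigma_u$ & $\Sigma_g^+$ & 12 & 200\\
LiH & (4e, 6o) & $4\times\sigma$, $\pi_x$, $\pi_y$ & $\Sigma^+$ & 12 & 69\\
BeH$_2$ & (6e, 7o) & $3\times\sigma_g$, $2\times\sigma_u$, $\pi_x$, $\pi_y$ & $\Sigma_g^+$ & 14 & 169\\
BeH$_2$ & (4e, 6o) & $2\times\sigma_g$, $2\times\sigma_u$, $\pi_x$, $\pi_y$ & $\Sigma_g^+$ & 12 & 37\\
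BeH$_2$ & (4e, 5o) & $2\times\sigma_g$, $\sigma_u$, $\pi_x$, $\pi_y$ & $\Sigma_g^+$ & 10 & 16\\
H$_4$ (linear) & (4e, 4o) & $2\times\sigma_g$, $2\times\sigma_u$ & $\Sigma_g^+$ & 8 & 20\\
\bottomrule
\end{tabular}
\end{table}

% ===================================================================
\section{Results and Discussion}
% ===================================================================

\subsection{Exact Circuits for the Benchmark Molecules}

\begin{theorem}\label{thm:main}
For each system in Table~\ref{tab:systems}, one ancilla-free layout covers all
real states with $M_S=0$ and the listed symmetry. Its number of CNOT gates is
given in the last column of Table~\ref{tab:counts}.
\end{theorem}

At every geometry with the stated point group, this layout therefore attains the
lowest eigenvalue of the listed symmetry. That eigenvalue is the full
configuration interaction (FCI) ground-state energy whenever the ground state is
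totally symmetric. In that case no operator pool and no search strategy can give a
lower energy for the same electron number and active space.

\begin{table}[htbp]
\centering
\caption{CNOT counts in Theorem~\ref{thm:main}. The encoder leaves $n$ qubits,
which are eliminated at the cost $G(T)$ of Eq.~\eqref{eq:cost}.}
\label{tab:counts}
\begin{tabular}{lcclcc}
\toprule
System & Encoder & $n$ & $|T_2|,\dots,|T_{n-3}|$ & $G(T)$ & Total\\
\midrule
H$_2$O & 37 & 8 & 36, 19, 10, 5 & 81 & \textbf{118}\\
H$_6$ & 27 & 9 & 50, 25, 15, 9, 6 & 117 & \textbf{144}\\
LiH & 20 & 7 & 17, 10, 7 & 44 & \textbf{64}\\
BeH$_2$ (6e, 7o) & 28 & 9 & 31, 19, 12, 8, 6 & 88 & \textbf{116}\\
BeH$_2$ (4e, 6o) & 12 & 7 & 11, 8, 5 & 34 & \textbf{46}\\
BeH$_2$ (4e, 5o) & 10 & 5 & 5 & 13 & \textbf{23}\\
H$_4$ & 7 & 5 & 6 & 14 & \textbf{21}\\
\bottomrule
\end{tabular}
\end{table}

By Proposition~\ref{prop:elim}, it suffices to give an encoder and a qubit order
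for each system and to count the sets $T_j$. The next two subsections do this.

\subsection{H$_2$O and H$_6$: Packing the Spin Strings}

\paragraph{H$_2$O.}
Flip all qubits, so that each spin string describes two holes. Call the hole bits
$h_1,\dots,h_4$ for $a_1$, $k_1,k_2$ for $b_2$, and $p$ for $b_1$. The $A_1$
sector consists of the determinants whose two strings have the same
$(e,p)$, where $e=k_1+k_2$.

On each spin register, apply the quadruple step to the $h$ bits. This gives $y$,
$t$ and the parity $w=e+p$. Next apply $y_1\pe pk_1$, and then $k_1\pe k_2$, which
turns $k_1$ into $e$. Write $k$ for $k_2$. By Eq.~\eqref{eq:quad}, the 21 strings
now take the form shown in the middle column below.
\begin{center}
\begin{tabular}{ccll}
\toprule
$(e,p)$ & $w$ & Strings $(y,t,k)$ & Final code $(y,k)$\\
\midrule
$(0,0)$ & 0 & $(y\ne00,\,*,\,0)$ and $(00,0,1)$ & $(y\neq00,\,*)$ and $(00,0)$\\
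$(1,0)$ & 1 & $(y,\,\delta(y),\,*)$ & $(**,\,*)$\\
$(0,1)$ & 1 & $(y,\,\delta(y),\,0)$ & $(**,\,0)$\\
$(1,1)$ & 0 & $(10,0,0)$ and $(00,0,1)$ & $(*0,\,0)$\\
\bottomrule
\end{tabular}
\end{center}
Here $*$ denotes an arbitrary bit. The four rows contain 7, 8, 4 and 2 strings.

We have $k=\delta(y)$ when $w=0$, and $t=\delta(y)$ when $w=1$. The sequence
$k\pe t$, $t\pe\bar wk$, $k\pe t$ exchanges $t$ and $k$ exactly when $w=0$.
Afterwards $t=\delta(y)$ in every row, and $t\pe\bar y_1\bar y_2$ clears $t$. This
leaves the last column of the table, at a cost of $4+3+1+5+3=16$ per spin.
Clearing the $\beta$ copies of $w,e,p$ costs 3, and clearing the $\alpha$ copy of
$w$ costs 2. The encoder thus has 37 CNOT gates.

Order the remaining qubits as
$y_1^\beta,y_2^\beta,y_1^\alpha,y_2^\alpha,e,k^\alpha,k^\beta,p$. Summing over
the four rows gives
\begin{align*}
|T_2|&=7\cdot2+8\cdot2+4\cdot1+2\cdot1=36,\\
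|T_3|&=4\cdot2+4\cdot2+2\cdot1+1\cdot1=19,\\
|T_4|&=2\cdot2+2\cdot2+1+1=10.
\end{align*}
Deleting $e$ merges the first two rows and the last two, so $|T_5|=4+1=5$. Hence
$G(T)=7+70+4=81$.

\paragraph{H$_6$.}
Flip the $\sigma_u$ qubits. Within each spin string the $\sigma_g$ triple and the
$\sigma_u$ triple then have equal weight. In the gerade sector all four triples
have the same parity $s$. Apply the triple step to each of them, and clear three
of the four copies of $s$. This costs $12+3$ CNOT gates.

Each spin is now described by two pairs of bits, $a$ from $\sigma_g$ and $c$ from
$\sigma_u$. For either value of $s$, the allowed strings are the nine with
$a\ne00$ and $c\ne00$, together with $(a,c)=(00,00)$. On each spin apply
\[
c_1\pe a_1a_2,\qquad\text{then}\qquad a_1\pe\bar c_1\bar c_2 .
\]
These gates permute the six strings with $c_2=1$ among themselves. They fix
$(01,10)$ and $(10,10)$, send $(11,10)$ to $(01,00)$, and send $(00,00)$ to
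$(10,00)$. Thus $c_1$ becomes arbitrary, and $(a,c_2)$ takes five values:
\[
c_2=1,\ a\in\{01,10,11\}\qquad\text{or}\qquad c_2=0,\ a\in\{01,10\}.
\]
The encoder has $15+12=27$ CNOT gates. In the order
$c_1^\alpha,c_1^\beta,s,c_2^\beta,c_2^\alpha,a_1^\beta,a_2^\beta,a_1^\alpha,a_2^\alpha$,
the sizes $|T_2|,\dots,|T_6|$ are $2\cdot5\cdot5$, $5\cdot5$, $5\cdot3$,
$3\cdot3$ and $3\cdot2$. Hence $G(T)=7+105+5=117$.

\subsection{LiH, BeH$_2$ and H$_4$: Using the Axial Symmetry}

\paragraph{Folding the $\pi$ orbitals.}
For LiH and BeH$_2$, let $p_x,p_y$ be the $\pi$ occupations of a spin string. The
reflections $x\to-x$ and $y\to-y$ force these bits to agree between the two spins.
Let $\nu\in\{0,1,2\}$ be the number of $\pi$ electrons per spin. A $\Sigma^+$ state
is also invariant under the reflection that exchanges $x$ and $y$. Two
determinants with $\nu=1$ that differ only by $\pi_x\leftrightarrow\pi_y$
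therefore have equal coefficients. No reordering sign appears, because the two
orbitals are adjacent.

The encoder begins with four CNOT gates. Two of them clear the $\beta$ copies of
$p_x$ and $p_y$. The third is $p_y\pe p_x$, and we call the result $w$. The fourth
is a Hadamard gate on $p_x$ controlled by $w$, and we call the result $q$. For
$\nu=1$ the Hadamard gate acts on $(\ket0+\ket1)/\sqrt2$ and returns $\ket0$. So
$\nu=0,1,2$ correspond to $(w,q)=(0,0),(1,0),(0,1)$.

\paragraph{LiH.}
After the fold, the four $\sigma$ bits of each spin have weight $2-\nu$ and
parity $w$. On the $\alpha$ register, clear $h_4=h_1+h_2+h_3+w$ with four CNOT
gates. The remaining bits $(h_1,h_2,h_3)$ have weight 1 or 2 for $\nu=0$, weight
0 or 1 for $\nu=1$, and weight 0 for $\nu=2$.

On the $\beta$ register, apply the quadruple step, clear the parity bit using
$w$, and apply $t\pe\bar y_1\bar y_2$. This costs $4+1+3$. By
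Eq.~\eqref{eq:quad}, $t$ is now arbitrary for $\nu=0$, equal to 0 for $\nu=1$, and
equal to 1 for $\nu=2$. After $w\pe q$ we have $q=wt$, so $q\pe wt$ clears $q$.
The encoder has $4+4+8+1+3=20$ CNOT gates.

Use the order $y_1,y_2,t,h_1,h_2,h_3,w$. Then $|T_2|=6\cdot2+4+1=17$. Deleting $t$
merges the $\nu=2$ pattern with one of the $\nu=1$ patterns, so $|T_3|=6+4=10$.
The pair $(h_2,h_3)$ takes four values for $w=0$ and three for $w=1$, so
$|T_4|=7$. Hence $G(T)=7+34+3=44$.

\paragraph{BeH$_2$ (6e, 7o).}
After the fold, apply the triple step to the $\sigma_g$ bits of each spin, giving
a pair $a$ and a parity $v$. Add the second $\sigma_u$ bit $k$ to the first,
giving their parity $e$. The reflection $z\to-z$ makes $e$ equal for the two
spins, and the electron number gives $v=1+e+w$. Clearing $e^\beta$, $v^\beta$ and
$v^\alpha$ therefore costs $1+1+2$. The strings of one spin are as follows.
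\begin{center}
\begin{tabular}{llll}
\toprule
 & $\nu=0$ & $\nu=1$ & $\nu=2$\\
\midrule
$e=0$ & any $a$, $k=1+\delta(a)$ & any $a$, $k=\delta(a)$ & $a\ne00$, $k=\delta(a)$\\
$e=1$ & $a\ne00$, any $k$ & $a\neq00$, any $k$ & $a=00$, any $k$\\
\bottomrule
\end{tabular}
\end{center}
On each spin apply $k\pe\bar a_1a_2$ and then $a_1\pe\bar ek$. The sets with $e=1$
are unchanged. For $e=0$, note that $\bar a_1a_2=\delta(a)+\bar a_1$. The first
gate thus gives $k=a_1$ for $\nu=0$ and $k=\bar a_1$ for $\nu=1,2$. The second gate
then makes $a_1$ constant within each class, while $a_2$ still takes both values.
The encoder has $4+8+4+12=28$ CNOT gates.

Use the order $k^\alpha,k^\beta,a_2^\beta,a_2^\alpha,a_1^\beta,a_1^\alpha,e,w,q$.
To $|T_2|,\dots,|T_6|$, each of the three classes with $e=0$ contributes
$4,2,1,1,1$. Each of the two classes with $e=1$ and $\nu\le1$ contributes
$9,6,4,2,1$, and the remaining class contributes 1 throughout. The sums are
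$31,19,12,8,6$. Hence $G(T)=7+76+5=88$.

\paragraph{BeH$_2$ (4e, 6o).}
After the fold, replace the two $\sigma_g$ bits of each spin by their parity $v$
and the second bit $g$. Likewise replace the two $\sigma_u$ bits by $e$ and $k$.
Here $v=e+w$, and we clear $e^\beta,v^\beta,v^\alpha$ as before. The encoder has
$4+4+4=12$ CNOT gates. For $(\nu,e)=(0,0),(0,1),(1,0),(1,1),(2,0)$, the pair
$(g,k)$ ranges over
\[
\{10,01\},\quad\{00,01,10,11\},\quad\{00,10\},\quad\{00,01\},\quad\{00\},
\]
respectively. In the order $g^\beta,k^\beta,g^\alpha,k^\alpha,e,w,q$ we get
$|T_2|=11$, $|T_3|=2+2+1+2+1=8$ and $|T_4|=5$. Hence $G(T)=7+24+3=34$.

\paragraph{BeH$_2$ (4e, 5o).}
The single $\sigma_u$ bit is itself $e$, and there is no bit $k$. The same encoder
then has 10 CNOT gates. Deleting $g^\beta$ and $g^\alpha$ leaves the five classes
$(\nu,e)$, so $G(T)=7+6=13$.

\paragraph{H$_4$.}
There are no $\pi$ orbitals. Form $v,g,e,k$ on each spin as for BeH$_2$ (4e, 6o),
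using four CNOT gates in all. The four parities are equal, and clearing three of
them brings the encoder to 7. The pair $(g,k)$ takes two values for $e=0$ and four
for $e=1$. Deleting $g^\beta$ and $k^\beta$ gives $|T_2|=6$, so $G(T)=14$. This
completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Circuit Efficiency: Comparison with Searched Ans\"atze}

Table~\ref{tab:compare} compares Theorem~\ref{thm:main} with published circuits.
Reference~\cite{Chen} reports CNOT counts for its UCC circuits only for H$_2$O.
There the saving relative to ADAPT-VQE rises from the 13--17\% achieved by DQAS to
75--77\%, and the residual error of 0.24~mHa falls to zero. For H$_6$, where DQAS
needs about 28 operator groups to reach chemical accuracy, the exact circuit has
as many CNOT gates as twelve qubit double excitations.

\begin{table}[htbp]
\centering
\caption{Published CNOT counts of approximate circuits, compared with the exact
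circuits of Theorem~\ref{thm:main}. The H$_2$O entries use 16 operator groups. The
other entries are the counts at which chemical accuracy (1.6~mHa) is reached.}
\label{tab:compare}
\begin{tabular}{lllccc}
\toprule
System & Method & Bond length (\AA) & Published & Exact & Saving\\
\midrule
H$_2$O & ADAPT-VQE, UCCSD pool~\cite{Chen} & 0.9--1.5 & 474--506 & 118 & 75--77\%\\
 & DQAS, UCCSD pool~\cite{Chen} & 0.9--1.5 & 394--438 & 118 & 70--73\%\\
 & DQAS, QEB pool~\cite{Chen} & 0.9--1.7 & 264--312 & 118 & 55--62\%\\
H$_6$ & CEO-ADAPT-VQE*~\cite{Ramoa} & 1.5 & 812 & 144 & 82\%\\
 & pp-tUPS~\cite{Burton} & 1.5 & 210 & 144 & 31\%\\
BeH$_2$ (6e, 7o) & CEO-ADAPT-VQE*~\cite{Ramoa} & 2.0 & 288 & 116 & 60\%\\
LiH & CEO-ADAPT-VQE*~\cite{Ramoa} & 3.0 & 107 & 64 & 40\%\\
\bottomrule
\end{tabular}
\end{table}

The published counts predate the 12-CNOT double excitation~\cite{Shaik}.
Substituting it for the 13- or 14-CNOT gate lowers them by at most one seventh,
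which preserves every comparison in the table.

Improvements in general state preparation cannot close the gap either. After
tapering, H$_2$O, H$_6$, BeH$_2$ (6e, 7o) and LiH occupy 10, 9, 9 and 8 qubits. A
layout for arbitrary complex states of these sizes needs at least 505, 249, 249
and 122 CNOT gates, by parameter counting~\cite{LiZhang}.

Nor can a better choice of operator groups reproduce Theorem~\ref{thm:main}. A
sequence of $k$ groups has $k$ parameters, and there are only countably many
sequences. If the sector contains $D_S$ independent singlets, almost every real
singlet therefore requires $k\ge D_S-1$. Subtracting the $M_S=1$ determinants from
the $M_S=0$ determinants gives $D_S=133-63=70$ for H$_2$O and $D_S=200-108=92$ for
H$_6$. When operators are compiled one at a time, the cheapest group is a spin
pair of single excitations, with four CNOT gates. Exactness on generic singlets
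then takes at least 276 and 364 CNOT gates, respectively.

These comparisons have limits. They concern gate count, and our circuits are
largely sequential, so we claim no advantage in depth over the LiH and BeH$_2$
circuits of Ref.~\cite{Ramoa}. Restricted connectivity would add routing gates.
Where correlation is weak, as in LiH near equilibrium, chemical accuracy alone may
be reachable with fewer gates than exactness. The published circuits might also be
shortened by further compilation, and we have not made a numerical comparison with
the searches of Refs.~\cite{Finger,Kral}.

\subsection{Extension to General Active Spaces}

The encoders above are specific to each molecule. A generic encoder is more
expensive, but its cost is of lower order than that of the elimination.

\begin{theorem}\label{thm:general}
Let $N\ge4$ and $d=\binom N{n_e}$, and let $D$ be the number of determinants in
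the totally symmetric sector.
\begin{enumerate}
\item[(a)] One ancilla-free layout with at most $D/2+6Nd$ CNOT gates covers all
real states of the sector.
\item[(b)] One ancilla-free layout with $D/4+O(Nd)$ CNOT gates covers all real
states of the sector with $C_{IJ}=C_{JI}$. These include all real
singlets~\cite{Helgaker}.
\end{enumerate}
\end{theorem}

There are at most eight irreducible representations, so $D\ge d^2/8$. For
$2\le n_e\le N-2$ it follows that $Nd=o(D)$ as $N\to\infty$.

\begin{proof}
(a) Let $\ell\le3$ be the rank of the linear map from strings to irreducible
representations, and put $m=N-\ell$. Then $\gamma$ can be stored in $\ell$ bits,
and $d_\gamma\le2^m$. Number the strings of each $\gamma$ from 0 to $d_\gamma-1$.
Extend the map from a string to its label and number to a permutation of
$\{0,1\}^N$.

Every permutation of $\{0,1\}^N$ is a product of $2N-1$ gates of the form
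$a\pe F(x)$, where $a$ is one bit and $x$ denotes the others~\cite{DeVos}. At each
such gate at most $d$ patterns $x$ occur. Apply the real form of
Lemma~\ref{lem:mux} with $v_x=\ket{F(x)}$. A real orthogonal $W_x$ that sends
$\ket{F(x)}$ to $\pm\ket0$ sends the other basis state to $\pm\ket1$. The gate is
thus implemented up to signs with at most $d-1$ CNOT gates. Do this identically on
both spin registers, and clear the $\beta$ label with $\ell$ CNOT gates. From now
on $I$ and $J$ denote the numbers of the two strings.

There remain $2N-\ell$ qubits. Place the bits of $J$ first, starting from the least
significant. For $j\le m$ we have
$|T_j|=\sum_\gamma d_\gamma\lceil d_\gamma/2^j\rceil\le D/2^j+d$, and for $j>m$ we
have $|T_j|\le d$. By Proposition~\ref{prop:elim}, the total is at most
\[
2(2N-1)(d-1)+\ell+7+\frac D2+(2N-\ell-4)(d+1)\le\frac D2+6Nd .
\]

(b) Both registers acquire the same signs, so the encoded matrix is still
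symmetric. The numbers $I,J$ occupy $\mu=O(\log d)$ bits each. Replace $J$ by the
bitwise sum $x=I\oplus J$. For each position $j$, do the following on the
condition that $j$ is the leading nonzero position of $x$. First add $I_j$ to
every $I_i$ with $i<j$ and $x_i=1$. Then apply a Hadamard gate to $I_j$.

The first operation turns the pair $(I,x)$, $(I\oplus x,x)$ into two strings that
differ only in $I_j$. Their coefficients are equal, so the Hadamard gate merges
them into the string with $I_j=0$. Restoring $J=I\oplus x$ leaves a real state
supported on $I\le J<d_\gamma$. We have used $O(\mu^2)$ single-qubit gates with at
most $\mu+1$ controls each. Each has an exact ancilla-free circuit with $O(\mu^2)$
CNOT gates~\cite{Barenco}, so the added cost is $O(\log^4d)=O(d)$.

An interval of $L$ integers meets at most $L/2^j+2$ aligned blocks of length
$2^j$. Hence $|T_j|\le(D+d)/2^{j+1}+2d$ for $j\le m$, and again $|T_j|\le d$ for
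$j>m$. Summing over $j\ge2$ gives $D/4+O(Nd)$.
\end{proof}

A layout with $G$ CNOT gates on $2N$ qubits prepares a family of states of real
dimension at most $4G+4N$~\cite{Shende,Plesch}. The families in (a) and (b) have
dimensions $D-1$ and $(D+d)/2-1$. Both constructions are therefore within a factor
$2+o(1)$ of the best possible layout for their family. The size $D$ nevertheless
grows exponentially with $N$ at fixed filling. For large active spaces a truncated
ansatz remains necessary, and these circuits can then supply an exact small
active-space reference state for it.

% ===================================================================
\section{Conclusion}
% ===================================================================

The molecules on which DQAS was benchmarked admit fixed circuits that reach the
FCI energy exactly, in the unmodified Jordan--Wigner encoding and without any
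operator search. The circuits have 118 CNOT gates for H$_2$O, 144 for H$_6$, 116
for all-electron BeH$_2$, 64 for LiH and 21 for H$_4$. The H$_2$O circuit is less
than one third the size of the DQAS circuit built from the UCCSD pool. The H$_6$,
BeH$_2$ and LiH circuits are smaller than the published pp-tUPS and CEO-ADAPT-VQE*
circuits of Table~\ref{tab:compare}, which reach only chemical accuracy.

These counts give a baseline for automated circuit design on the standard
benchmarks: a searched circuit with more CNOT gates is improved upon in both
accuracy and gate count. They are upper bounds, and we do not claim that they are
minimal. In particular, the explicit encoders do not yet use the symmetry between
the two spins, which halves the leading cost in Theorem~\ref{thm:general}.

\end{document}
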